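# Fast chemical reaction in smooth two-dimensional flows: probability distributions and the end of the initial regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two initially segregated species react instantaneously while they are stirred by a smooth, incompressible, statistically stationary two-dimensional flow, such as a forced Navier–Stokes flow. We prove that the distribution of the reactants, and that of their gradients on the reacting part of the contact line, are given by Lagrangian stretching statistics. The error is controlled by a single ratio of stretching moments, and nothing is assumed about singular vectors, hyperbolicity or mixing. We then go beyond this initial regime. At all times of order $\ln(1/\kappa)$, where $\kappa$ is the diffusivity, the mean consumed fraction is $\kappa^{o(1)}\langle\min(1,\kappa^{1/2}R)\rangle$, with $R$ the largest stretching factor reached by a parcel. If the flow has a differentiable generalized Lyapunov exponent $\Lambda(q)$, the initial regime ends at $\ln(1/\kappa)/2\Lambda'(1)$, to leading order. Its concentration formulas are asymptotically exact before this time and wrong by a power of $\kappa$ after it. The exponent that then replaces $1/2$ is obtained from $\Lambda$.

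## I. Introduction

The amount of chemistry that a model produces near the stratospheric polar vortex depends on its resolution [1,2]. Tan et al. [2] described this dependence by a power $\kappa^{p(t)}$ of the diffusivity. Treating the tracer as an on/off field, Wonhas and Vassilicos [3] related the exponent to the box counting dimension $D$ of the contact line between the reactants, through $p=1-D/2$.

Ait-Chaalal, Bourqui and Bartello [4,5] examined the initial regime, in which $p=1/2$. In [5] they expressed the probability distributions of the reactants, and of their gradients on the contact line, in terms of Lagrangian stretching. Their derivation freezes the singular vectors and postulates isolated one-dimensional fronts. They tested it numerically and estimated its duration by a mix-down time, leaving later times open.

Such fronts are the lamellae of Ranz [6], on which much of mixing theory is now built [7]. Their merging is commonly dated by comparing their width with their mean spacing [8], and is then described by aggregation models [9]. The closest rigorous result known to us is due to Schilling, Karrasch and Junge [10]. They proved the $\kappa^{1/2}$ law for the total leakage out of a material set, at a fixed time.

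Here we treat times of order $\ln(1/\kappa)$ in any smooth stationary flow. We obtain three results.

(a) The distributions of [5] hold, with exact stretching factors and with error bounds: Eqs. (19), (22)–(24). Equation (19) gives the joint law of concentration and gradient.

(b) The chemical production is determined, up to a factor $\kappa^{o(1)}$, by the distribution of the finite time Lyapunov exponents, even after the lamellae have merged: Eq. (28).

(c) When the generalized Lyapunov exponent exists and is differentiable, the end of the initial regime and the exponent $p(t)$ are given by Eqs. (31) and (33).

Section II controls the tracer profile, using the distortion argument of Yomdin [11]. Klapper and Young [12] earlier combined Yomdin's theory with weak noise to bound dynamo growth rates. Sections III and IV derive the distributions of the gradients and of the concentrations. Section V treats the production beyond the initial regime, and Section VI extracts the time scales and exponents.

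## II. Finite time Lyapunov exponents and the tracer profile

### A. The reaction and the ensemble

The domain is a doubly periodic box of side $2\pi$ and area $\mathcal A$. Concentrations are measured in units of their initial value. For an instantaneous reaction $A+B\to C$ with equal diffusivities, $C_A$ and $C_B$ are the positive and negative parts of $\phi=C_A-C_B$, which solves

$$
\partial_t\phi+u\cdot\nabla\phi=\kappa\nabla^2\phi,\qquad \phi(x,0)=\phi_0(x)=\operatorname{sgn}\sin(x_j-a).\tag{1}
$$

This is the initial condition of [5], with a contact line of length $L_0=4\pi$. We draw the orientation $j\in\{1,2\}$ and the offset $a\in[0,2\pi)$ uniformly, independently of each other and of the flow. This changes nothing if the flow statistics are homogeneous and invariant under quarter turns.

The velocity is incompressible and statistically stationary. Our only other assumption is

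$$
|\nabla^m u|\le K_m\qquad(m=0,1,2,\dots),\tag{2}
$$

with non-random constants $K_m$. We write $S=K_1$. The attractor of the two-dimensional Navier–Stokes equations with smooth steady forcing is bounded in every $C^m$ [13]. Every invariant measure of the equations simulated in [4,5] is therefore admissible.

The symbols $\langle\cdot\rangle$ and $P$ refer to the flow, to $j$ and $a$, to a uniformly distributed position, and to any Brownian motion present. The contact line, the rescaled gradient and the mean consumed fraction are

$$
\mathcal L=\{\phi=0\},\qquad g=\sqrt{\pi\kappa}\,|\nabla\phi|,\qquad Y(t)=1-\langle|\phi|\rangle .
$$

Averaging over $a$ alone gives, for any two points,

$$
\langle|\phi_0(x)-\phi_0(x')|\rangle_a=\tfrac2\pi\operatorname{dist}(x_j-x_j',2\pi\mathbb Z)\le2\min(1,|x-x'|).\tag{3}
$$

Throughout, $\delta=\kappa^{1/2}$ is small and $1\le t\le B\ln(1/\delta)$, with $B$ fixed but arbitrary. We use the following notation.

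- $U\lesssim V$ means that $U\le C_\epsilon\delta^{-\epsilon}V$ for every $\epsilon>0$.
- $U\simeq V$ means that $U\lesssim V$ and $V\lesssim U$.
- $\tilde O(V)$ is a quantity whose modulus is $\lesssim V$.
- $H=\delta^{-\epsilon}$, where $\epsilon>0$ is arbitrarily small and $\delta$ is then taken small enough.

Powers of $t$ are absorbed by $\lesssim$. Until Section VI, constants depend on the flow only through the $K_m$.

### B. Stretching factors

Let $\Phi_{s\to s'}$ be the flow map, lifted to the plane, and let $M_s=\nabla\Phi_{0\to s}$. The finite time Lyapunov exponent (FTLE) is defined by $|M_s|=e^{s\lambda(s)}$. With $e_j^\perp$ the unit tangent to the initial line, set

$$
R=\max_{0\le s\le t}|M_s|,\qquad \rho_s=|M_se_j^\perp|,\qquad \Sigma^2=\int_0^t\rho_s^2\,ds,\qquad G=\frac{\rho_t}{\Sigma}.\tag{4}
$$

The mean length of the advected line is $\langle L\rangle=L_0\langle\rho_t\rangle$, and $\Sigma^2$ is the warped time of Ranz [6]. If the singular vectors of $M_s$ do not depend on $s$, then $G$ reduces to the expression used in [5].

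Stretching factors change by at most a factor $e^S$ in unit time. Hence $G\le e^S$, and the two values of $\Sigma^2$ for $j=1,2$ add up to at least $e^{-2S}R^2$. In particular, $\Sigma\ge cR$ for at least one orientation, and

$$
c\langle R\rangle\le\langle\Sigma\rangle\le\sqrt t\,\langle R\rangle .\tag{5}
$$

We also need the backward factor $R_s^-=\max_{0\le s'\le s}|\nabla\Phi_{s\to s'}|$, for $s\le t$. A $2\times2$ matrix of determinant one has the same norm as its inverse. So $R_s^-\ge z$ means that the trajectory is stretched by at least $z$ over some interval $[s',s]$. Lowering $s'$ to an integer costs a factor $e^S$. By stationarity and incompressibility, each integer starting time is statistically equivalent to time zero. This argument and its time reverse give

$$
P(R_s^-\ge z)\le(t+1)P(R\ge e^{-S}z),\qquad P(R\ge z)\le(t+1)P(R_t^-\ge e^{-S}z).\tag{6}
$$

For any fixed $q>1$, the small parameter of the initial regime will be

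$$
\eta=\left(\delta^{\,q-1}\frac{\langle R^q\rangle}{\langle R\rangle}\right)^{1/(q+1)}.\tag{7}
$$

Note that $\eta\ge\delta$. In formulas that contain $\eta$ we assume $\eta\le1$.

### C. Distortion of small curves and discs

Consider a curve, parametrized by $\theta\in[0,1]$, that moves backward from a time $t_1\le t$ according to

$$
\gamma_s(\theta)=x+\theta\,b(s)-\int_0^su(\gamma_{s'}(\theta),t_1-s')\,ds',\tag{8}
$$

where $b$ is continuous. Suppose its diameter stays at most $r\le1/H$ up to some backward time.

Fix $m\ge3$ and let $N(s)=r+\sup_\theta|\partial_\theta^m\gamma_s|$. The Landau–Kolmogorov inequality gives

$$
|\partial_\theta^k\gamma_s|\le C_m\,r^{1-k/m}N^{k/m}\qquad(1\le k\le m).
$$

Differentiate (8) $m$ times in $\theta$. The term containing $b$ disappears. One term of the integrand is $\nabla u\,\partial_\theta^m\gamma$, which is bounded by $SN$. Every other term has $i\ge2$ factors $\partial_\theta^k\gamma$ whose orders add up to $m$, so it is bounded by $C_mr^{i-1}N$. For small $\delta$ these other terms total at most $N$.

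Gronwall's lemma then gives $N\le re^{(S+1)s}$. Choosing $m>2(S+1)B/\epsilon$, we conclude that

$$
|\partial_\theta\gamma_s|\le Hr,\qquad|\partial_\theta^2\gamma_s|\le Hr\tag{9}
$$

for as long as the diameter has not exceeded $r$. This is the form of Yomdin's argument that we need.

Now let $\Delta_s(x,\ell)$ be the largest diameter reached by the disc of center $x$ and radius $\ell$ when it is carried backward from time $s$ to time $0$. Through each point of the disc pass three chords of length at least $\sqrt2\,\ell$: one radial, and two at $\pm45^\circ$ to it. Apply (9) to these chords, with $b$ constant. While the diameter has not exceeded $r\le1/H$, the backward map $F$ satisfies

$$
|\nabla F|\le CHr/\ell,\qquad|\nabla^2F|\le CHr/\ell^2
$$

on the whole disc.

If $2\ell\le r\le\min(\Delta_s,1/H)$, take $F$ at the first time the diameter equals $r$. Two points then have images a distance $r$ apart, and $|\nabla F|\ge r/2\ell$ somewhere. The derivative bounds preserve half of each quantity on neighborhoods of radius $c\ell/H$. This gives the first two statements below. The third is the gradient bound with $r=\Delta_s$.

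(i) $|\nabla F|\ge r/4\ell$ on a fraction at least $cH^{-2}$ of the disc.

(ii) $|F(x')-F(x'')|\ge r/2$ for a fraction at least $cH^{-4}$ of the pairs of points in the disc.

(iii) If $\Delta_s\le1/H$, then $\ell R_s^-(x)\le CH\Delta_s$.

Averaging (i) over $x$ and using (6), we find for $r\le1/H$

$$
P(\Delta_s\ge r)\le CH^2(t+1)\,P(R\ge e^{-S}r/4\ell).\tag{10}
$$

For $r<2\ell$ this is trivial, because $R\ge1$.

### D. Trajectories with diffusion

Let $W$ be a planar Brownian motion, and fix $|y|\le1$ and $\ell\ge\delta$. In (8) take $t_1=t$ and $b(s)=\ell\,(y+\sqrt2\,W_s)$. The parameter $\theta$ now sets the amplitude of the noise. The point $x_0=\gamma_t(0)$ is the fluid preimage of $x$, and the Feynman–Kac formula reads

$$
\phi(x+\delta y,t)=E_W\,\phi_0(X),\qquad X=\gamma_t(\delta/\ell).\tag{11}
$$

Let $\Gamma$ be the largest diameter of this curve. We bound $P(\Gamma\ge r)$, first for $\ell<r\le1/H$.

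When the diameter first reaches $r$, some point of the curve lies at least $r/2$ from $\gamma_s(0)$. By (9), one of the values $\theta=i/\lceil4H\rceil$ gives a point at least $r/4$ from $\gamma_s(0)$. It is therefore enough to consider each of these $O(H)$ trajectories $Z_s=\gamma_s(\theta)$ separately.

We have $|b|\le H\ell$ on $[0,t]$, except on an event whose probability is smaller than any power of $\delta$. We denote such a probability by $O(\delta^\infty)$.

Let $Z^{(n)}$ be the noiseless backward trajectory through $Z_n$, for each integer $0\le n\le t$, and put $Z_s^{(-1)}=\gamma_s(0)$. By Gronwall's lemma, $Z$ stays within $\ell'=2e^SH\ell$ of $Z^{(n)}$ on $[n,n+1]$. Thus $Z^{(n-1)}_n$ lies in the disc of radius $\ell'$ about $Z_n$. Summing the differences between consecutive $Z^{(n)}$ gives

$$
|Z_s-\gamma_s(0)|\le(t+2)\max_n\Delta_{t-n}(Z_n,\ell').
$$

For fixed $u$, $W$, $y$ and $\theta$, the map $x\mapsto Z_n$ preserves area. So $Z_n$ is uniformly distributed, and (10) applies to each term. A union bound over $n$ and $\theta$ gives

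$$
P(\Gamma\ge r)\le H^4P(H^2\ell R\ge r)+O(\delta^\infty).
$$

This is trivial for $r\le\ell$. For $1/H<r\le1$ we use $P(\Gamma\ge r)\le P(\Gamma\ge1/H)$. Altogether,

$$
P(\Gamma\ge r)\le H^4P(H^3\ell R\ge r)+O(\delta^\infty)\qquad(0<r\le1).\tag{12}
$$

Integrating over $r$,

$$
\langle\min(1,\Gamma)\rangle\lesssim\langle\min(1,\ell R)\rangle .\tag{13}
$$

As in [10], we compare $X$ with a Gaussian linearization, here $X^{\rm lin}=x_0+(\delta/\ell)\,\partial_\theta\gamma_t(0)$. Taylor's formula and (9) give

$$
|X-X^{\rm lin}|\le H(\delta/\ell)^2\,\Gamma\qquad\text{if }\Gamma\le1/H.\tag{14}
$$

By (12) and Markov's inequality, $P(\Gamma>1/H)\le H^{4+4q}\ell^q\langle R^q\rangle+O(\delta^\infty)$. Combining this with (13) and (14), and choosing $\ell=\delta/\eta$, we obtain

$$
\langle\min(1,|X-X^{\rm lin}|)\rangle\lesssim\frac{\delta^2}{\ell}\langle R\rangle+\ell^q\langle R^q\rangle=2\eta\,\delta\langle R\rangle .\tag{15}
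$$

### E. The tracer profile

Solving the linearized form of (8), with $M_s$ evaluated at $x_0$, gives

$$
X^{\rm lin}=x_0+\delta M_t^{-1}y+\sqrt2\,\delta\int_0^tM_{t-s}^{-1}\,dW_s .
$$

In two dimensions $|M_s^{-T}e_j|=\rho_s$. Put

$$
\sigma=\delta\Sigma,\qquad n=M_t^{-T}e_j/\rho_t,\qquad z=(x_0)_j-a .
$$

Then $X^{\rm lin}_j-a$ is Gaussian, with mean $z+\sigma G\,n\cdot y$ and variance $2\sigma^2$. Let $\Theta_\sigma$ be the square wave $\operatorname{sgn}\sin$ convolved with a centered Gaussian of that variance. We have

$$
\chi^{\rm lin}(y)\equiv E_W\,\phi_0(X^{\rm lin})=\Theta_\sigma(z+\sigma G\,n\cdot y).\tag{16}
$$

The variable $z$ is uniform modulo $2\pi$ and independent of $(\sigma,G,n)$. Write $\chi(y)=\phi(x+\delta y,t)$ for the true profile. By (3) and (15), the mean $L^1$ norm of $\chi-\chi^{\rm lin}$ on the unit disc is $\tilde O(\eta\delta\langle R\rangle)$.

To compare gradients we need higher derivatives. Those of $\chi^{\rm lin}$ are bounded, because $G\le e^S$ and $|\Theta_\sigma^{(k)}|\le C_k\sigma^{-k}$.

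For $\chi$, follow the parcel that reaches $x$ at time $t$, and measure lengths in units of $\delta$. Equation (1) then has unit diffusivity. By (2), the drift and all its spatial derivatives are bounded on $|y|\le2$, uniformly in $\delta$. Since $|\phi|\le1$, interior parabolic estimates on $(t-1,t]$ give

$$
|\nabla^k\phi(\cdot,t)|\le C_k\,\delta^{-k}.\tag{17}
$$

Now apply to $f=\chi-\chi^{\rm lin}$ the Gagliardo–Nirenberg inequality

$$
\|f\|_{C^1}\le C_k\|f\|_{L^1}^{1-3/(k+2)}\|f\|_{C^k}^{3/(k+2)},
$$

and average with Jensen's inequality. Because $\eta\delta\langle R\rangle\ge\delta^2$, we lose at most a factor $\delta^{-6/(k+2)}$, and $k$ is arbitrary. At $y=0$ this yields

$$
\big\langle\,|\phi-\Theta_\sigma(z)|+\big|\,g-\sqrt\pi\,\sigma G\,|\Theta_\sigma'(z)|\,\big|\,\big\rangle\lesssim\eta\,\delta\langle R\rangle .\tag{18}
$$

By the symmetry $z\mapsto\pi-z$ we may take $z$ uniform in $[-\pi/2,\pi/2]$. There, replacing $\Theta_\sigma(z)$ by $\operatorname{Erf}(z/2\sigma)$ changes $\Theta_\sigma$ and $\sigma\Theta'_\sigma$ by at most $Ce^{-c/\sigma^2}\le C'\sigma^q$. This is negligible, since $\langle\sigma^q\rangle\lesssim\eta^{q+1}\delta\langle R\rangle$.

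Let $\Psi(\phi,g)$ be Lipschitz, with $\Psi(\pm1,0)=0$, and set $\zeta=z/2\sigma$. Extending the $\zeta$ integral to the whole line costs another $C\operatorname{Lip}(\Psi)\sigma^q$. We arrive at the joint law of the concentration and its gradient:

$$
\boxed{\ \langle\Psi(\phi,g)\rangle=\frac{2\delta}{\pi}\Big\langle\Sigma\int_{-\infty}^{\infty}\Psi\big(\operatorname{Erf}\zeta,\;Ge^{-\zeta^2}\big)\,d\zeta\Big\rangle+\tilde O\big(\operatorname{Lip}(\Psi)\,\eta\,\delta\langle R\rangle\big).\ }\tag{19}
$$

By (17), only the Lipschitz constant on a bounded range of $g$ matters.

## III. Distribution of the gradients on the contact line

The contact line is the zero set of the diffusing tracer, and we do not assume that it is a material line. Let $f$ have Lipschitz constant one, with $f(0)=0$, and define

$$
J(v)=\Big\langle\int_{\phi=v}f(g)\,dl\Big\rangle .
$$

The vector field $f(g)\nabla\phi/|\nabla\phi|$ is Lipschitz, and by (17) its divergence is at most $C/\delta$ in modulus. The divergence theorem gives

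$$
|J(v)-J(0)|\le\frac C\delta\,P(|\phi|\le w)\qquad(|v|\le w).\tag{20}
$$

Critical levels cause no difficulty. If $f$ vanishes near zero, the field is supported where the level sets are smooth. A general $f$ is the limit of $f((g-1/k)_+)$. The limit is justified by monotone convergence for $f(g)=g$, which gives $J\le C/\delta$, and then by dominated convergence.

Take $w\le1/2$. Applying (19) to a ramp equal to one for $|\phi|\le w$ and zero for $|\phi|\ge2w$ shows that

$$
P(|\phi|\le w)\lesssim(w+\eta/w)\,\delta\langle R\rangle .
$$

Next average $J$ with the kernel $k_w(v)=(w-|v|)_+/w^2$. Use the coarea formula, and then (19) with $\Psi=k_w(\phi)\,gf(g)$, whose Lipschitz constant is $O(w^{-2})$. This gives

$$
\int k_wJ\,dv=\frac{\mathcal A}{\sqrt\pi\,\delta}\langle k_w(\phi)\,gf(g)\rangle=L_0\langle\rho_tf(G)\rangle+\tilde O\big((w^2+\eta/w^2)\langle R\rangle\big).\tag{21}
$$

In the last step we substituted $v=\operatorname{Erf}\zeta$ and used $e^{-\zeta^2}=1+O(w^2)$ on the support of $k_w$. Choosing $w=\eta^{1/3}/2$ in (20) and (21) proves

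$$
\boxed{\ \Big\langle\int_{\mathcal L}f(g)\,dl\Big\rangle=L_0\langle\rho_tf(G)\rangle+\tilde O\big(\eta^{1/3}\langle R\rangle\big).\ }\tag{22}
$$

The case $f(g)=g$ gives the chemical speed $(2\kappa/\mathcal A)\langle\int_{\mathcal L}|\nabla\phi|\,dl\rangle$, whose leading term is $2\pi^{-3/2}\delta\langle\rho_tG\rangle$.

The condition $f(0)=0$ leaves out pieces of $\mathcal L$ across which almost no reactant flows. We do not bound their length. To normalize the distribution, we therefore use the reacting length $dl'=\min(1,g/g_0)\,dl$, with $g_0=\eta^{1/6}$.

Let $f$ now be any function with $|f|\le1$ and Lipschitz constant at most one. Apply (22) to $f(g)\min(1,g/g_0)$, whose Lipschitz constant is at most $2/g_0$. On the right side the weight can be removed, because $\langle\rho_t\mathbf 1_{G<g_0}\rangle\le g_0\langle\Sigma\rangle$. Dividing by the case $f=1$ gives

$$
\boxed{\ \frac{\langle\int_{\mathcal L}f(g)\,dl'\rangle}{\langle\int_{\mathcal L}dl'\rangle}=\frac{\langle\rho_tf(G)\rangle}{\langle\rho_t\rangle}+\tilde O\Big(\eta^{1/6}\frac{\langle R\rangle}{\langle\rho_t\rangle}\Big).\ }\tag{23}
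$$

To this accuracy, the rescaled gradient has the length-weighted law of $G$, which does not involve $\kappa$.

## IV. Distribution of the reactant concentrations

Fix $v_0<1$ and let $0\le v\le v_0$. Enclose the indicator of $|\phi|\le v$ between two ramps of width $w=(1-v_0)\eta^{1/2}/2$. In (19) their main terms differ by $O(w\delta\langle\Sigma\rangle)$, and the errors are $\tilde O(\eta\delta\langle R\rangle/w)$. With (5), we obtain

$$
\boxed{\ P(|\phi|\le v)=\frac4\pi\,\kappa^{1/2}\langle\Sigma\rangle\Big[\operatorname{Erf}^{-1}(v)+\tilde O(\eta^{1/2})\Big].\ }\tag{24}
$$

The length-weighted mean of $1/G$ is $\langle1/G\rangle_{\mathcal L}=\langle\Sigma\rangle/\langle\rho_t\rangle$. The prefactor in (24) is therefore $4\kappa^{1/2}\langle L\rangle\langle1/G\rangle_{\mathcal L}/\mathcal A$, the form proposed in [5].

Taking $\Psi=1-|\phi|$ in (19) gives

$$
Y=\frac{4}{\pi^{3/2}}\,\kappa^{1/2}\langle\Sigma\rangle\,\big[1+\tilde O(\eta)\big].\tag{25}
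$$

The quantity $\eta^{q+1}$ is the mean of $(\delta R)^{q-1}$ when parcels are weighted by $R$. The initial regime thus persists as long as $\delta R\ll1$ for the parcels that carry the length of the line. Since $R\le e^{St}$, the parameter $\eta$ is bounded by a positive power of $\kappa$ in every admissible flow for $t\le\mu\ln(1/\delta)/S$, with $\mu<1$.

## V. Chemical production beyond the initial regime

No condition on $\eta$ is imposed in this section.

### A. Upper bound

Take $\ell=\delta$ and $y=0$ in (11). Since $|\phi_0|=1$ almost everywhere,

$$
1-|\phi(x,t)|\le E_W|\phi_0(x_0)-\phi_0(X)|.
$$

Also $|X-x_0|\le\Gamma$. Equations (3) and (13) give

$$
Y\lesssim\langle\min(1,\delta R)\rangle .\tag{26}
$$

### B. Lower bound

We compare diffusing and non-diffusing fields in energy, a standard step in the theory of enhanced dissipation [14]. Let $\|\cdot\|$ be the root mean square over the box. The dissipated variance is

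$$
\mathcal E=1-\|\phi(t)\|^2=2\kappa\int_0^t\|\nabla\phi\|^2\,ds,
$$

and $\langle\mathcal E\rangle\le2Y$.

Divide $[0,t]$ into $\lceil t\rceil$ equal intervals. In each interval, choose a time at which $\|\nabla\phi\|^2$ does not exceed its mean over that interval. Let $\psi$ be the purely advected field that equals $\phi$ at the chosen time. Throughout the interval, $\kappa\|\nabla\psi\|^2\le e^{2S}\mathcal E$ and

$$
\Big|\frac{d}{ds}\|\phi-\psi\|^2\Big|\le2\kappa\|\nabla\phi\|^2+2\kappa\|\nabla\phi\|\,\|\nabla\psi\| .
$$

Integration and the Cauchy–Schwarz inequality give $\|\phi-\psi\|^2\le C\mathcal E$ on the interval.

Let $\phi^0$ be the solution of (1) with $\kappa=0$. Advection conserves $\|\psi-\phi^0\|$ on each interval. Passing from one interval to the next therefore gives $\|\psi-\phi^0\|\le Ct\sqrt{\mathcal E}$ at all times $s\le t$.

A translation by $h$, with $|h|\le2\delta$, changes $\psi$ by at most $|h|\,\|\nabla\psi\|\le C\sqrt{\mathcal E}$ in norm. Hence

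$$
\|\phi^0(\cdot+h,s)-\phi^0(\cdot,s)\|^2\le Ct^2\mathcal E .
$$

Because $\phi^0=\pm1$, the square of this difference is twice its modulus. Averaging with (3), we find

$$
\big\langle\operatorname{dist}\big(\Phi_{s\to0}(x+h),\Phi_{s\to0}(x)\big)\big\rangle\le Ct^2\,Y(t),
$$

where the distance is taken on the torus. By stationarity the same bound holds for $\Phi_{t\to t-s}$. Distances grow by at most a factor $e^S$ in unit time, so summing over integer $s$ gives

$$
\Big\langle\max_{0\le s\le t}\operatorname{dist}\big(\Phi_{t\to s}(x+h),\Phi_{t\to s}(x)\big)\Big\rangle\le Ct^3\,Y(t).\tag{27}
$$

Average (27) over the pairs of points in a disc of radius $\delta$, and use (ii) with $r=\min(\Delta_t,1/H)$. At such separations the plane and torus distances agree. We obtain $\langle\min(1,\Delta_t)\rangle\lesssim Y$. Statement (iii) and Eq. (6) then give

$$
\langle\min(1,\delta R)\rangle\lesssim\langle\min(1,\delta R_t^-)\rangle\lesssim\langle\min(1,\Delta_t)\rangle\lesssim Y .
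$$

### C. The production law

By (26), all four quantities in the last display are equivalent. A maximum over time can be taken out of the average by sampling integer times. If $P_\lambda(s,dl)$ denotes the law of the FTLE at time $s$, we have proved

$$
\boxed{\ Y(t)\simeq\big\langle\min(1,\kappa^{1/2}R)\big\rangle\simeq\max_{s\le t}\int\min\big(1,\kappa^{1/2}e^{ls}\big)\,P_\lambda(s,dl).\ }\tag{28}
$$

This holds for every admissible flow, up to any fixed multiple of $\ln(1/\kappa)$. At this accuracy, the whole effect of folding and merging is to cap the contribution of each parcel at one.

There is also a geometric form. A point lies within $\delta$ of the advected line at time $s$ exactly when the backward image of its disc of radius $\delta$ meets the initial line. Averaged over $a$ and $j$, the probability of this event is comparable to the diameter of that image, capped at one.

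Let $\mathcal N_s(\delta)$ be the mean number of boxes of side $\delta$ that meet the advected line. The mean area within $\delta$ of the line is comparable to $\kappa\mathcal N_s(\delta)$. Stationarity gives $\kappa\max_s\mathcal N_s(\delta)\simeq\langle\min(1,\Delta_t)\rangle$, that is,

$$
Y(t)\simeq\kappa\,\max_{s\le t}\mathcal N_s(\kappa^{1/2}).\tag{29}
$$

A box count proportional to $\delta^{-D}$ thus gives $Y\simeq\kappa^{1-D/2}$. This is the relation of [3], obtained here for the material line and without the on/off assumption.

## VI. Stretching statistics and the duration of the initial regime

To turn these results into time scales, we now assume that the generalized Lyapunov exponent

$$
\Lambda(q)=\lim_{t\to\infty}\frac1t\ln\langle e^{qt\lambda(t)}\rangle\tag{30}
$$

exists and is differentiable for $q>0$, with $\Lambda'(1)>0$. It is convex and nonnegative, with $\Lambda(0)=0$. Sampling integer times shows that $\langle R^q\rangle\simeq e^{\Lambda(q)t}$. Also $\langle\rho_t\rangle\ge\langle|M_t|\rangle/2$, so $\langle\rho_t\rangle\simeq\langle R\rangle$.

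### A. The end of the initial regime

Define

$$
\boxed{\ T_1=\frac{\ln(1/\kappa)}{2\Lambda'(1)}.\ }\tag{31}
$$

Both sides of this threshold are governed by the ratio

$$
\delta^{\,q-1}\frac{\langle R^q\rangle}{\langle R\rangle}\simeq\exp\Big\{(q-1)\Big[\frac{\Lambda(q)-\Lambda(1)}{q-1}\,t-\ln\frac1\delta\Big]\Big\}.\tag{32}
$$

Suppose $t\le\mu T_1$ with $\mu<1$. For $q$ slightly above one, (32) is bounded by a positive power of $\kappa$, and so is $\eta$. Hence **the errors in (19) and (22)–(25) are smaller than the scale of their main terms by a power of $\kappa$, uniformly for $1\le t\le\mu T_1$.**

Suppose instead that $t\ge\mu T_1$ with $\mu>1$. For $q$ slightly below one, (32) is again bounded by a positive power of $\kappa$. Since $\min(1,z)\le z^q$, Eq. (26) gives $Y\le\kappa^c\,\delta\langle R\rangle$ for some $c>0$ and small $\kappa$. The inequality $P(|\phi|\le v)\le Y/(1-v)$ transfers this bound to the concentrations.

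For the chemical speed, take $f(g)=g$ and $w=1/2$ in (20) and in the first equality of (21). They give $J(0)\le CY/\delta$. The lamellar prediction is much larger, because $\langle\rho_tG\rangle\ge\langle\rho_t\rangle^2/\langle\Sigma\rangle\simeq\langle R\rangle$.

Hence **for $t\ge\mu T_1$ the lamellar formulas overestimate the production, the chemical speed and $P(|\phi|\le v)$ by a power of $\kappa$.**

### B. The intermediate regime

Keep $t/T_1$ fixed as $\kappa\to0$, and put $T_0=\ln(1/\kappa)/2\Lambda'(0^+)$, which may be infinite. We use the usual change of measure of large deviation theory. Under the weight $R^q/\langle R^q\rangle$, the variable $t^{-1}\ln R$ converges in probability to $\Lambda'(q)$. This follows from Markov's inequality at exponents on either side of $q$.

For every $q\in[0,1]$, Eq. (28) gives $Y\lesssim\delta^q\langle R^q\rangle$. One value of $q$ attains this bound.

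- If $t<T_1$, take $q=1$. With weighted probability tending to one, $\delta R\le1$, so $\min(1,\delta R)=\delta R$.
- If $T_1\le t<T_0$, take $q=q_*\in(0,1]$ with $\Lambda'(q_*)\,t=\ln(1/\delta)$. With weighted probability tending to one, $1/H\le\delta R\le H$, so $\min(1,\delta R)\ge H^{-2}(\delta R)^{q_*}$.
- If $t\ge T_0$, take $q=0$. Since $\Lambda(q)\ge q\Lambda'(0^+)$, the exponent of $\kappa$ found in the previous cases tends to zero as $t/T_0\uparrow1$. The middle term of (28) is nondecreasing in $t$, so $Y\simeq1$.

Consequently

$$
\boxed{\ \ln Y(t)=\min_{0\le q\le1}\Big[\Lambda(q)\,t+\frac q2\ln\kappa\Big]+o(\ln\kappa).\ }\tag{33}
$$

For strictly convex $\Lambda$, the slope of the leading term with respect to $\ln\kappa$ is the exponent $p(t)$ of [2]. It equals $1/2$ until $T_1$, then decreases as $p=q_*/2$, and vanishes at $T_0$. By (29), the corresponding box counting slope is $D=2-q_*$.

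We finally show that the same law gives the probability of a partly reacted state when $T_1<t<T_0$. Fix $0<v<1$. For small $\alpha>0$, choose $q\in(0,1)$ with $\Lambda'(q)\,t=(1-\alpha)\ln(1/\delta)$, and set $Q=\delta^{q(1-\alpha)}\langle R^q\rangle$.

The change of measure gives $P(\delta R\ge\delta^\alpha/H)\ge Q/2H$. Since $\Sigma\ge cR$ for one of the two orientations, the event $\Omega=\{\sigma\ge c\delta^\alpha/H\}$ has probability at least $Q/4H$.

In Section II D take $y=0$, $\ell=\delta^{1-\alpha/2}$, $r=\delta^{\alpha/4}$ and $\epsilon<q\alpha/32$. Equation (12) gives

$$
P(\Gamma\ge r)\le H^7\delta^{q\alpha/4}Q+O(\delta^\infty)=o(P(\Omega)).
$$

So on at least half of $\Omega$, we have $\Gamma<r$ with Brownian probability $1-o(1)$. When $\Gamma<r$, Eq. (14) gives

$$
|X-X^{\rm lin}|\le H\delta^{5\alpha/4}\ll\min(1,\sigma).
$$

The Gaussian point $X^{\rm lin}$ falls this close to the initial line with probability $o(1)$. On this part of $\Omega$, therefore, $\phi=\Theta_\sigma(z)+o(1)$ for every offset $a$.

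Since $\Theta_\sigma(0)=0$ and $|\Theta_\sigma'|\le C/\sigma$, a fraction at least $c_v\min(1,\sigma)$ of the offsets gives $|\phi|\le v$. Thus

$$
P(|\phi|\le v)\ge c_v'\,\delta^\alpha H^{-2}Q\ge c_v'\,\delta^\alpha H^{-2}\langle\min(1,\delta R)\rangle .
$$

Both $\alpha$ and $\epsilon$ are arbitrarily small, and $P(|\phi|\le v)\le Y/(1-v)$. We conclude that

$$
P(|\phi|\le v)\simeq Y(t)\qquad(T_1<t<T_0).\tag{34}
$$

In the intermediate regime, (33) therefore replaces the prefactor $\kappa^{1/2}\langle\Sigma\rangle$ of (24).

### C. Examples

Consider the alternating sine flow with independent uniform phases [15], made stationary by a uniformly random time origin. It satisfies (2). Its one-period Jacobians along a trajectory are independent, identically distributed and bounded. Their support contains shears in both coordinate directions, so it generates a strongly irreducible and proximal semigroup.

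For such products, $\Lambda$ exists and is analytic and strictly convex for $q>0$ [16]. All the results of this section therefore hold for that flow with no further hypothesis.

Whenever $\Lambda$ is strictly convex,

$$
T_1<T_{\rm fill}=\frac{\ln(1/\kappa)}{2\Lambda(1)}<T_0 .
$$

Here $T_{\rm fill}$ is the time at which the width of the lamellae equals their mean spacing. The initial regime ends before that time, while the consumed fraction is still a positive power of $\kappa$.

As an illustration, take the parabola $\Lambda=\lambda_0q(q+2)/2$ familiar from rapidly varying isotropic strain [17]. Then $T_1=T_0/2$ and $T_{\rm fill}=2T_0/3$. For $T_1<t<T_0$,

$$
p(t)=\frac12\Big(\frac{T_0}{t}-1\Big),\qquad Y\simeq\kappa^{(T_0-t)^2/(4tT_0)}.
$$

## VII. Conclusion and discussion

The distributions proposed in [5] follow from the advection–diffusion equation in every smooth stationary flow, once the exact factors (4) are used. Their accuracy is controlled by $\eta$, which can be computed from trajectories alone. The duration (31) has the form of a mix-down time. The rate that enters it is $\Lambda'(1)$, the long-time mean FTLE when parcels are weighted by their stretching.

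The idea that a parcel is mixed once its stretching exceeds $\kappa^{-1/2}$ is familiar from Lagrangian stretching theories [7,17,18]. Those theories can fail for the long-time decay of a tracer, which may be controlled by the largest scales [19]. Equation (28) shows that they cannot fail, at the level of exponents, for the amount consumed on logarithmic time scales. The same equation tells how the production depends on an effective diffusivity, which is the information a subgrid correction needs.

The results have the following limits.

- They concern ensemble means as $\kappa\to0$, and we have not evaluated the constants at finite Péclet number.
- Equation (23) uses the reacting length of the contact line, not its total length.
- Beyond $T_1$ we obtain exponents, but neither prefactors nor the shapes of the distributions.
- For Navier–Stokes flows, Sections II–V are unconditional. The existence and differentiability of $\Lambda$, and the positivity of $\Lambda'(1)$, remain hypotheses in Section VI.
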